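# Sharp thresholds for the maintenance of diversity in a host–parasite model with reinfection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokalyuk and Wakolbinger introduced a model of two parasite types in $M$ hosts, each carrying $N$ parasites. They showed that both types survive for a time at least $\exp(M^{1-\epsilon})$ if reinfection is strong enough, and left open whether this holds down to the deterministic coexistence threshold $r_c$. We prove that it does, and we determine the time scales. Above $r_c$, diversity lasts for time $e^{(V+o(1))M}$, where $V\in(0,\infty)$ is given by a variational formula. Below $r_c$ it is lost after an explicit multiple of $\log M$. We also find the limit law of the time that mutation needs to restore diversity, and the critical exponential rate of mutation. No relation between $M$ and $N$ is assumed. The results hold on a wider range of parasite reproduction rates, which is essentially the largest one on which the reduction to three host states is valid.

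## 1. Model and results

### 1.1 The model

Fix $\eta\in(0,1)$. The parameters $M,s,g,r_N,\theta$ depend on $N$, and limits are taken as $N\to\infty$. Let $X_i(t)\in\{0,1/N,\dots,1\}$ be the frequency of type $A$ in host $i\le M$, and let $\bar X$ be the mean over hosts. Write $x=k/N$ and
$$\beta_k^\pm=gk(1-x)\bigl(1\pm s(\eta-x)\bigr),\qquad \iota^+=r_N\bar X+\frac\theta M,\qquad \iota^-=r_N(1-\bar X)+\frac\theta M .$$
A host with $k$ parasites of type $A$ moves

- to $k+1$ at rate $\beta_k^++\iota^+(1-x)$, and to $k-1$ at rate $\beta_k^-+\iota^-x$;
- to $N$ at rate $\bar X$, and to $0$ at rate $1-\bar X$ (host replacement).

The $\beta$-terms describe *reproduction* under balancing selection. The $\iota$-terms describe reinfection and mutation, and we call them *immigration*. This is the model of [PW], with population mutation rate $\theta\ge0$. Let $\tau$ be the hitting time of the monomorphic states $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$.

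For large $N$ a typical host is close to one of the states $0,\eta,1$. Suppose $r_Ns\to r$, and put $a_0=2r\eta$ and $a_1=2r(1-\eta)$. The limiting rates between these states, at mean frequency $p$, are
$$q_{01}=q_{\eta1}=p,\qquad q_{10}=q_{\eta0}=1-p,\qquad q_{0\eta}=a_0p,\qquad q_{1\eta}=a_1(1-p).$$
Let $\Delta$ be the simplex of probability vectors $z=(z_0,z_\eta,z_1)$, with vertices $e_0,e_\eta,e_1$ and interior $\Delta^\circ$. Put $p(z)=\eta z_\eta+z_1$ and $F_{jl}(z)=z_jq_{jl}(p(z))$. The mean-field equation is
$$\dot z=\sum_{j\ne l}F_{jl}(z)(e_l-e_j).\tag{1}$$
It has an interior equilibrium $u$ exactly when
$$r>r_c:=\max\Bigl\{\frac{1-2\eta}{2\eta^2(1-\eta)},\ \frac{2\eta-1}{2\eta(1-\eta)^2}\Bigr\}.$$
Equivalently, $p_*:=\eta+\frac{2\eta-1}{2r\eta(1-\eta)}$ lies in $(0,1)$. In that case $p(u)=p_*$.

### 1.2 Previous results

Pokalyuk and Wakolbinger [PW] assume $s=N^{-b}$ with $0<b<1$, $r_Ns\to r$, $\theta s\to0$, and
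$$N^{3b+\epsilon}\ll g=O\bigl(\exp(N^{1-b(1+\epsilon)})\bigr)\quad\text{for some }\epsilon>0.\tag{2}$$
Their Theorems 1 and 2 give convergence to the three-state dynamics. Their Theorem 3 requires in addition
$$r>\max\Bigl\{\frac{\eta}{2(1-\eta)^2},\ \frac{1-\eta}{2\eta^2}\Bigr\}.\tag{3}$$
For every $\epsilon>0$, it gives $\tau>\exp(M^{1-\epsilon})$ with high probability when the process starts near $u$. It also gives an upper bound of order $1/(\theta s)+M^\epsilon$ for the time to come near $u$ from a monomorphic state.

Condition (3) is strictly stronger than $r>r_c$. For $\eta=1/2$ it reads $r>1$, whereas $r_c=0$. The remark following their Theorem 3 leaves open whether $r>r_c$ suffices. I know of no later improvement of these results. The model is surveyed in [BW], and a neutral relative is studied in [EP].

### 1.3 New results

We assume only the following, referred to together as (H).

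- **(H1)** $s\to0$, $Ns\to\infty$, $r_Ns\to r\in(0,\infty)$ and $\theta s\to0$.
- **(H2)** $gs/\log N\to\infty$.
- **(H3)** $\limsup\,(\log g)/(Ns)<\min(\eta,1-\eta)^2$.

The assumptions of [PW] imply (H). For $s=N^{-b}$, the lower bound $N^{3b+\epsilon}$ in (2) becomes $N^b\log N$.

Fix $\omega=\omega_N\to0$ with $\omega^2Ns\to\infty$; this covers the choices made in [PW]. Let $\mu(t)$ be the vector of proportions of hosts with $X_i=0$, with $|X_i-\eta|<\omega$, and with $X_i=1$.

Three constants, depending only on $\eta$ and $r$, appear in the results.

**The barrier $V$**, for $r>r_c$. A *control* is a family of piecewise continuous functions $\kappa_{jl}$ on an interval $[0,T]$, bounded away from $0$ and $\infty$. Its path and its cost are
$$\dot z=\sum_{j\ne l}\kappa_{jl}F_{jl}(z)(e_l-e_j),\qquad \int_0^T\sum_{j\ne l}F_{jl}(z)\bigl(\kappa_{jl}\log\kappa_{jl}-\kappa_{jl}+1\bigr)\,dt.\tag{4}$$
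For $y\in\Delta^\circ$, let $\mathcal V(y)$ be the infimum of the costs of all controls leading from $u$ to $y$. Put
$$V=\min_{j\in\{0,1\}}\ \liminf_{y\to e_j}\mathcal V(y).$$

**The growth rate $\lambda$** is the larger eigenvalue of
$$\begin{pmatrix}2r\eta^2-1&\eta\\ 2r&-2r(1-\eta)\end{pmatrix}.\tag{5}$$
The determinant is $-a_0a_1p_*$, and the trace is negative when $p_*\le0$. So $\lambda$ has the sign of $p_*$.

**The survival probability $\pi$**, for $r>r_c$, is $y/(1+y)$, where $y$ is the positive root of
$$y^2+\bigl(1+2r\eta(1-2\eta)\bigr)y=4r^2\eta^2(1-\eta)p_*.\tag{6}$$

Call a sequence of initial states *diverse* if $\bar X(0)$ stays bounded away from $0$ and $1$.

**Theorem 1.** Assume (H), and let $M\to\infty$ at any speed.

**(a) Persistence.** If $r>r_c$, then $0<V<\infty$. From diverse initial states,
$$M^{-1}\log\tau\to V\ \text{ in probability},\qquad M^{-1}\log\mathbb E\tau\to V.$$

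**(b) Loss of diversity.** Let $r\le r_c$, and name the types so that $\eta<1/2$. Then $\mathbb E\tau\le e^{o(M)}$, uniformly in the initial state. If $r<r_c$, then from diverse initial states $\tau/\log M\to1/|\lambda|$ in probability.

**(c) Restoration.** Let $r>r_c$, $\theta>0$, $X(0)=\mathbf 0$ and $0<\delta_0<u_\eta$. The time $\tau_u=\inf\{t:\|\mu(t)-u\|_\infty<\delta_0\}$ can be written as $\tau'+\tau''$, where
$$2\eta\pi\,\theta s\,\tau'\Rightarrow\mathrm{Exp}(1),\qquad \tau''/\log M\to1/\lambda\ \text{ in probability}.$$
For $X(0)=\mathbf 1$, replace $\eta$ by $1-\eta$ in these constants.

**(d) Critical mutation rate.** Let $r>r_c$ and $\theta>0$, and let $X$ have its stationary law.

- If $\liminf M^{-1}\log(\theta s)>-V$, then $\mu\to u$ in probability.
- If $\limsup M^{-1}\log(\theta s)<-V$, then $\mathbb P(X\in\{\mathbf 0,\mathbf 1\})\to1$.

Parts (a) and (c) answer the question of [PW], and (b) shows that $r_c$ cannot be lowered. By (c), the term of order $1/(\theta s)$ in [PW, Theorem 3(i)] must be read as a tightness bound, because its limit law has unbounded support.

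The limit theorems of [PW] also extend to (H).

**Theorem 2.** Assume (H). Let all $X_i(0)$ be deterministic and lie in $\{0,1\}\cup[\delta_1,1-\delta_1]$, for a fixed $\delta_1>0$. Put $y_i=X_i(0)$ if $X_i(0)\in\{0,1\}$, and $y_i=\eta$ otherwise. Suppose that $y_1,\dots,y_k$ do not depend on $N$. Define $Y$, started from $(y_1,\dots,y_k)$, in either of two cases.

1. $M=k$ is fixed, and each $Y_i$ jumps at the rates $q_{jl}(\bar Y)$.
2. $M\to\infty$, the empirical law of the $y_i$ tends to $z(0)$, and $z$ solves (1). The $Y_i$ are independent and jump at the rates $q_{jl}(p(z(t)))$.

Then $(X_1,\dots,X_k)\Rightarrow Y$ in $L^1[0,T]$ for every $T$. In case 2, also $\int_0^T|\mu-z|\,dt\to0$ in probability. If $\log g=o(Ns)$, as under (2), the convergence to $Y$ also holds in the product of the Skorokhod $M_1$ topologies on $[t_0,T]$, for every $t_0>0$.

**Proposition 3.** Assume (H1) with $s=N^{-b}$. The $L^1$ convergence in Theorem 2 fails if $gs=O(\log N)$. It also fails if $\liminf(\log g)/(Ns)>\min(\eta,1-\eta)^2$.

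I do not obtain a closed form for $V$, or the exact order of $\tau$ at $r=r_c$.

### 1.4 Method and conventions

Since $M$ is arbitrary, many hosts may be in transit between $0,\eta,1$ at every moment. Convergence on bounded time intervals also says nothing about exponentially rare events. We therefore give each host a label in $\{0,\eta,1\}$ that anticipates where reproduction will take it, without changing the law of $X$. A single corrector function then controls the hosts in transit, both at exponential scale and when one type is rare.

The labels use the intertwining criterion of Rogers and Pitman [RP]; see [AS, KS] for related couplings. The quasipotential is that of Freidlin and Wentzell [FW]. Correctors at exponential scale are used in [FK], and the smoothing of subsolutions is familiar from weak KAM theory [FS]. The division of an invasion into phases follows [C, PW].

Write
$$\sigma=Ns,\qquad\gamma=gs,\qquad\vartheta=\theta s.$$
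Constants $c,C>0$ may change from line to line and do not depend on $N$, $M$ or the state. Estimates hold for large $N$, so in particular $\iota^\pm\le2r_N$. "Whp" means with probability tending to one. For a function $f$ of a jump process, $\Gamma f$ is the sum over all jumps of the rate times the squared increment of $f$.

## 2. Labels

A host with frequency $x$ and label $j$ is *settled* if $x=j\in\{0,1\}$, or if $j=\eta$ and $|x-\eta|<\omega$. Let $d(x,j)$ be the indicator that it is not settled. Put
$$\nu_0=s\iota^+,\qquad\nu_\eta=1,\qquad\nu_1=s\iota^-.$$
These quantities are bounded.

**Proposition 4.** Assume (H). There are probability vectors $(h_j(x))_{j\in\{0,\eta,1\}}$, a generator $\mathcal A$ on $\mathcal E=\{(x,j):h_j(x)>0\}$ depending on the parameter $\bar X$, and numbers $\varepsilon=\varepsilon_N\to0$ with the following properties.

**(P1)** Let $(X,\xi)$ be the chain on $\mathcal E^M$ in which each host moves according to $\mathcal A$. If, given $X(0)$, the $\xi_i(0)$ are independent with laws $h_\cdot(X_i(0))$, then $X$ has the law of the model. For each $\delta>0$, $h_0\to0$ uniformly on $[\delta,1]$ and $h_1\to0$ uniformly on $[0,1-\delta]$.

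**(P2)** The conditions $x=0$, $|x-\eta|<\omega$ and $x=1$ force the labels $0$, $\eta$ and $1$, respectively. Label $0$ forces $x<\eta$, and label $1$ forces $x>\eta$.

**(P3)** The rate $\tilde q_{jl}$ at which a host at $(x,j)$ changes its label to $l$ satisfies $|\tilde q_{jl}-q_{jl}(\bar X)|\le\varepsilon+Cd$. Moreover $\tilde q_{01}=\bar X$ and $\tilde q_{0\eta}\le C\nu_0$, and at $x=0$ we have $|\tilde q_{0\eta}-2\eta\nu_0|\le\varepsilon\nu_0$. The mirror statements hold for label $1$.

**(P4)** There is a function $w:\mathcal E\to[0,\varepsilon]$, not depending on $\bar X$, with $w(0,0)=w(1,1)=0$ and
$$\mathcal Aw\le-d+\varepsilon\nu_j,\qquad \Gamma w\le\varepsilon(d+\nu_j).$$

*Proof.* We use $k$ and $x=k/N$ interchangeably. Everything done for label $0$ is done in mirror image for label $1$.

**Step 1: the kernel.** By (H3), choose $c_0\in(0,\eta)$ with $\limsup(\log g)/\sigma<2\eta c_0-c_0^2$. Let $\ell=2\lfloor c_0N/2\rfloor$, and set
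$$\rho_k=\prod_{i=1}^k\frac{\beta_i^-}{\beta_i^++2r_N1_{i>\ell/2}}\quad(0\le k<\ell),\qquad S_k=\sum_{i=0}^{k-1}\rho_i,\qquad h_0(k)=1-\frac{S_{k\wedge\ell}}{S_\ell}.$$
The extra term $2r_N$ serves to keep the rates of label changes bounded. Put $h_\eta=1-h_0-h_1$. The supports of $h_0$ and $h_1$ lie on opposite sides of $\eta$, at a distance from $\eta$ bounded below. This gives (P2).

Since $r_N/(gN)=o(s)$, we have, uniformly in $k$,
$$\rho_k/\rho_{k-1}=1-2s(\eta-x)+o(s)\le1-cs.\tag{7}$$
Hence $\rho_{\ell-1}=\exp\{-\sigma(2\eta c_0-c_0^2+o(1))\}$, and so $g\sigma\rho_{\ell-1}\to0$.

For $k<\ell$ let $\chi_k=\rho_k/(S_\ell-S_k)=1-h_0(k+1)/h_0(k)$. Uniformly in $k$,
$$\chi_k\ge(2+o(1))s(\eta-x),\quad\text{with equality for }k\le\ell/2.\tag{8}$$
Indeed, $s/\chi_k=s\sum_{0\le i<\ell-k}\rho_{k+i}/\rho_k$. For fixed $K$, the ratios with $i\le K/s$ equal $(1+o(1))e^{-2s(\eta-x)i}$, because $\sigma\to\infty$. The other terms contribute at most $Ce^{-cK}$. If $k\le\ell/2$, then $\ell-k\gg1/s$. Letting $K\to\infty$ proves (8).

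In particular $S_\ell\sim1/(2\eta s)$ and $h_0(k)\le(1-cs)^k$, which gives the last claim of (P1). By (7), all ratios $h_j(k\pm1)/h_j(k)$ with $h_j(k)>0$ are at most $3$.

**Step 2: the dynamics.** Let $G$ be the birth–death generator of one host, consisting of reproduction and immigration. The generator $\mathcal A$ has three kinds of moves.

1. *Steps.* The move $(k,j)\to(k\pm1,j)$ has rate $G(k,k\pm1)h_j(k\pm1)/h_j(k)$.
2. *Switches.* For $k<\ell$, the move $(k,0)\to(k\vee1,\eta)$ has rate $b_k=\iota^+\chi_{k\wedge(\ell/2)}$. For $1\le k\le\ell$, the move $(k,\eta)\to(k\wedge(\ell-1),0)$ has rate
$$b_k'=\frac{Gh_0(k)+b_kh_0(k)}{h_\eta(k)}.$$
3. *Replacements.* The host moves to $(N,1)$ at rate $\bar X$, and to $(0,0)$ at rate $1-\bar X$.

We claim that $0\le b_k'=o(1)$ uniformly. For $1\le k<\ell$,
$$S_\ell\,Gh_0(k)=\bigl(2r_N1_{k>\ell/2}-\iota^+(1-x)\bigr)\rho_k+\iota^-x\rho_{k-1},\qquad S_\ell\, h_\eta(k)=S_k\ge k\rho_{k-1}.$$
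There are three cases.

- For $k\le\ell/2$, we get $b_k'=x(\iota^+\rho_k+\iota^-\rho_{k-1})/S_k\le4r_N/N=O(1/\sigma)$.
- For $\ell/2<k<\ell$, we get $0\le b_k'\le4r_N/k+Ch_0(\ell/2)=o(1)$.
- For $k=\ell$, we get $0\le b'_\ell\le Cg\sigma\rho_{\ell-1}=o(1)$.

Together with (8), this proves (P3).

For $f$ on $\mathcal E$ let $\Lambda f(k)=\sum_jh_j(k)f(k,j)$. Extend $f$ by $f(0,\eta)=f(1,\eta)$ and $f(\ell,0)=f(\ell-1,0)$, by the mirror rules, and arbitrarily elsewhere. The product rule gives
$$G\Lambda f(k)=\sum_j\sum_{k'=k\pm1}G(k,k')h_j(k')\bigl(f(k',j)-f(k,j)\bigr)+\sum_jf(k,j)\,Gh_j(k).$$
In the first sum, the terms with $h_j(k)=0$ vanish by the choice of extension. So that sum is the contribution of the steps to $\Lambda\mathcal Af(k)$. The second sum is the contribution of the switches, since $b_k'h_\eta-b_kh_0=Gh_0$ for $1\le k\le\ell$, $-b_0=Gh_0(0)$, and $\sum_jGh_j=0$. Replacements intertwine as well, because $k=0$ and $k=N$ determine the label.

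The rates of a host do not depend on the labels of other hosts. Hence the generator $L$ of $(X,\xi)$ and the generator $L^X$ of the model satisfy $\Lambda^{\otimes M}L=L^X\Lambda^{\otimes M}$. By the criterion of [RP], under this identity the first coordinate of the chain started from $\Lambda^{\otimes M}(X(0),\cdot)$ is Markov with generator $L^X$. This proves (P1).

**Step 3: the corrector for label $0$.** Split the step rates into their reproduction and immigration parts. At $(k,0)$ with $k\ge1$, the downward reproduction rate lies between $cgk$ and $Cgk$. By (8), the ratio of the upward to the downward reproduction rate is
$$\frac{\beta_k^+}{\beta_k^-}(1-\chi_k)(1-\chi_{k-1})\le1-c_1s\tag{9}$$
for some $c_1>0$. Define
$$w(k,0)=\sum_{i=1}^kt_i,\qquad t_i=\frac Kg\sum_{n=i}^N\frac{(1-c_1s)^{n-i}}n .$$
Then $t_k-(1-c_1s)t_{k+1}=K/(gk)$. For a large constant $K$, reproduction therefore contributes at most $-1$ to $\mathcal Aw(k,0)$ when $k\ge1$. Also
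$$t_k\le\frac Cg\min\Bigl\{\log N,\frac1{sk}\Bigr\}.$$
So both $\sup_kw(k,0)$ and the reproduction part of $\Gamma w$ are $O(\gamma^{-1}\log N)$, which is $o(1)$ by (H2). Upward immigration contributes at most $C\iota^+g^{-1}\log N=o(1)\nu_0$ to $\mathcal Aw$ and to $\Gamma w$. Downward immigration decreases $w$ and contributes $o(1)d$ to $\Gamma w$.

**Step 4: the corrector for label $\eta$.** Here $0<x<1$, and reproduction steps have total rate at most $CgNx(1-x)$. Their drift $m(x)$, in the variable $x$, points towards $\eta$ and satisfies
$$|m(x)|\ge c\gamma|x-\eta|\bigl(x(1-x)+1/\sigma\bigr).\tag{10}$$
Indeed, the original drift is $2\gamma x(1-x)(\eta-x)$, and the factors $h_\eta(k\pm1)/h_\eta(k)$ only add drift towards $\eta$. For $k\le1/s$ the added drift is at least $N^{-1}\beta_k^+\rho_k/S_k\ge cg/N=c\gamma/\sigma$. The same holds for $N-k\le1/s$. Elsewhere $x(1-x)\ge1/(2\sigma)$.

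For a new constant $K\ge1$ let $P(x)=x(1-x)+K/\sigma$, and put
$$\phi(x)=\int_\eta^x\frac{y-\eta}{P(y)}\,dy,\qquad\psi(x)=\log\Bigl(1+\frac{(x-\eta)^2}{\omega^2}\Bigr).$$
Both functions take values in $[0,C\log\sigma]$. We have $|\phi''|\le2/P^2$, and $P$ changes by a factor $1+o(1)$ in one step. By Taylor's formula and (10), reproduction contributes at most
$$\gamma\,\frac{x(1-x)+1/\sigma}{P(x)}\Bigl(-c(x-\eta)^2+\frac C{\sigma P(x)}\Bigr)$$
to the drift of $\phi$, with $c,C$ independent of $K$. The first fraction lies in $[1/K,1]$, and $\sigma P\ge K$. Fix $K$ large. The bound is then at most $-c'\gamma$ outside $I=[\eta/2,(1+\eta)/2]$, and at most $C\gamma/\sigma$ on $I$.

Reproduction contributes at most $m\psi'+C\gamma/(\sigma\omega^2)$ to the drift of $\psi$. Here $m\psi'\le0$ everywhere, and $m\psi'\le-c\gamma$ on $I\cap\{|x-\eta|\ge\omega\}$. So reproduction gives $\phi+\psi$ a drift of at most $-c_2\gamma d+o(\gamma)$, for some $c_2>0$. Set
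$$w(x,\eta)=\frac{\phi(x)+\psi(x)}{c_2\gamma}.$$

One step changes $w$ by at most $Cs/\gamma$. Hence immigration contributes $O(1/\gamma)$ to $\mathcal Aw$ and to $\Gamma w$. The reproduction part of $\Gamma w$ is at most
$$C\frac\gamma\sigma\,x(1-x)\,\frac{P^{-2}+\omega^{-2}}{\gamma^2}\le\frac C\gamma .$$

**Step 5: the remaining moves.** We have $\sup_{\mathcal E}w=O(\gamma^{-1}\log N)=o(1)$. Switches from label $j$ have rate at most $C\nu_j$, so they contribute $o(1)\nu_j$ to $\mathcal Aw$ and $\Gamma w$. Replacements reset $w$ to $0$. They do not increase $\mathcal Aw$, and they contribute $w^2=o(1)(d+\nu_j)$ to $\Gamma w$. This proves (P4). ∎

From now on we work with $(X,\xi)$. Estimates called uniform hold for all initial states in $\mathcal E^M$, so they may be used at stopping times. Enlarge $\varepsilon$ so that $\varepsilon\ge\omega+\vartheta+|r_Ns-r|$.

Let $Z\in\Delta$ be the empirical law of the labels, and let
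$$D=\sum_id(X_i,\xi_i),\qquad w_i=w(X_i,\xi_i),\qquad W=\sum_iw_i.$$
Let $R_{jl}$ be the total rate of label changes $j\to l$. By (P2) and (P3),
$$\|\mu-Z\|_1=\frac DM,\qquad|\bar X-p(Z)|\le\frac DM+\omega Z_\eta,\qquad|R_{jl}-MF_{jl}(Z)|\le C(D+\varepsilon M).\tag{11}$$

## 3. Bounded time intervals

**Lemma 5.** Let $M\to\infty$, and fix a control $\kappa$ on $[0,T]$. Let $\mathbb Q$ be the law obtained by multiplying the rate of every label change $j\to l$ by $\kappa_{jl}(t)$. Let $z$ be the path (4) started from $Z(0)$, and let $J$ be its cost. Then, in $\mathbb Q$-probability and uniformly in the initial state,
$$\frac1M\int_0^TD\,dt\to0,\qquad\sup_{t\le T}|Z(t)-z(t)|\to0,\qquad\frac1M\log\frac{d\mathbb Q}{d\mathbb P}-J\to0.$$
For $\kappa\equiv1$ this is a law of large numbers under $\mathbb P$.

*Proof.* Label changes have total rate $O(M)$ and change $W$ by at most $\varepsilon$. By (P4), the drift of $W$ under $\mathbb Q$ is at most $-D+C\varepsilon M$. Since $0\le W\le\varepsilon M$, we get $\mathbb E_{\mathbb Q}\int_0^TD\,dt\le C\varepsilon M$.

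The martingale part of $Z$ has variance $O(1/M)$. So (11) and Gronwall's inequality give the second claim.

Let $\mathcal N_{jl}$ count the changes $j\to l$. Then
$$\log\frac{d\mathbb Q}{d\mathbb P}=\sum_{j\ne l}\Bigl(\int_0^T\log\kappa_{jl}\,d\mathcal N_{jl}-\int_0^T(\kappa_{jl}-1)R_{jl}\,dt\Bigr).$$
Replacing $d\mathcal N_{jl}$ by $\kappa_{jl}R_{jl}\,dt$ causes an error of variance $O(M)$. The third claim now follows from (11) and the first two. ∎

The next lemma is a uniform version of the stability result in [PW].

**Lemma 6.** Uniformly on compact subsets of $\Delta\setminus\{e_0,e_1\}$, the flow $\varphi_t$ of (1) converges to $u$ if $r>r_c$. It converges to $e_0$ if $r\le r_c$ and $\eta<1/2$.

*Proof.* Use the coordinates $y=(1-z_0,z_1)$. Then $p=\eta y_1+(1-\eta)y_2$ and
$$\dot y_1=p-y_1+a_0p(1-y_1),\qquad\dot y_2=p-y_2-a_1(1-p)y_2.$$
The off-diagonal partial derivatives are positive, so the flow preserves the coordinatewise order. For $a\in[0,1]$ put
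$$y(a)=\Bigl(\frac{(1+a_0)a}{1+a_0a},\ \frac a{1+a_1(1-a)}\Bigr).$$
Every equilibrium has this form. At $y(a)$, both components of the vector field have the sign of
$$p(y(a))-a=\frac{a_0a_1\,a(1-a)(p_*-a)}{(1+a_0a)(1+a_1(1-a))}.$$
For $0<a<1$ the orbit of $y(a)$ is therefore monotone, and it converges to the stated equilibrium.

Away from $e_0$ and $e_1$ all the $q_{jl}$ are positive. So $\varphi_1$ maps a compact subset of $\Delta\setminus\{e_0,e_1\}$ into $\Delta^\circ$, and the image lies between $y(a)$ and $y(1-a)$ for some small $a>0$. Order preservation finishes the proof. ∎

**Proof of Theorem 2.** By (P4), $\mathbb E\int_0^Td(X_i,\xi_i)\,dt\le C\varepsilon$ for each $i$. Hence $\mathbb E\int_0^T|X_i-\xi_i|\,dt\to0$. By (P1), $\mathbb P(\xi_i(0)\ne y_i)\to0$ uniformly in $i$.

Couple $(\xi_1,\dots,\xi_k)$ with $Y$ so that they jump together at the largest possible rate. While they agree, their rates differ by at most $C(\varepsilon+D)$ in case 1. In case 2 they differ by at most
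$$C\Bigl(\varepsilon+\sum_{i\le k}d(X_i,\xi_i)+D/M+|Z-z|\Bigr).$$
The expected time integrals tend to zero, using Lemma 5 in case 2. So the two processes agree on $[0,T]$ whp. This gives the $L^1$ convergence. The claim on $\mu$ follows from (11) and Lemma 5.

Now let $\log g=o(\sigma)$, and fix $\delta>0$. If $|x-j|\ge\delta$, the rate of a step away from the label $j$ is at most $1-c_\delta s$ times the rate of a step towards it. For $j\in\{0,1\}$ this follows from (9). For $j=\eta$ it follows from the formula for $\beta_k^\pm$ and the monotonicity of $h_\eta$ on each side of $\eta$. In both cases, immigration away from $j$ changes the ratio by $O(r_N/(gN))=o(s)$.

Thus $(1-c_\delta s)^{-N|x-j|}$ is a supermartingale for the steps in this region. From a given jump time, the probability that steps increase $|x-j|$ by $\delta$ without leaving the region is at most $e^{-c_\delta\delta\sigma}$. The expected number of jumps of a host is $O(gN)=e^{o(\sigma)}$, because $N\le g\sigma$. So whp, between consecutive switches or replacements, $|X_i-\xi_i|$ never exceeds its running minimum by more than $3\delta$.

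Whp the hosts $1,\dots,k$ make no switch out of label $\eta$. Then $X_i$ stays within $3\delta$ of $\xi_i$ while $\xi_i\in\{0,1\}$. On each interval with $\xi_i=\eta$, it stays within $O(\delta)$ of a monotone path from the previous label (or from $X_i(0)$) towards $\eta$. By the $L^1$ estimate, this path comes within $O(\delta)$ of $\eta$ in time $o(1)$. Hence the $M_1$ distance between $X_i$ and $\xi_i$ on $[t_0,T]$ tends to zero in probability. ∎

**Proof of Proposition 3.** Suppose $\gamma\le C\log N$. The drift of $X_i(1-X_i)$ is at most $2\gamma X_i(1-X_i)+2r_N/N$. For a host starting at $0$ or $1$, this gives
$$\mathbb E\,X_i(t)(1-X_i(t))\le2r_NN^{-1}te^{2\gamma t}.$$
The bound tends to zero uniformly on $[0,t_1]$ if $t_1<(1-b)/(2C)$. But when both types are present, $Y_i$ visits $\eta$ before time $t_1$ with positive probability.

In the second case assume $\eta\le1/2$, by symmetry, and put
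$$f(k)=\sum_{i=1}^k\ \sum_{n=i}^{N-1}\frac1{\beta_n^-}\prod_{l=i}^{n-1}\frac{\beta_l^+}{\beta_l^-}.$$
Reproduction gives $f$ the drift $-1_{0<k<N}$. Also $\sup f\le CN^2g^{-1}e^{(\eta^2+o(1))\sigma}=o(1/r_N)$, so all other moves contribute $o(1)$ to the drift. Hence $\mathbb E\int_0^T1_{0<X_i<1}\,dt\to0$, which again excludes the limit $Y$. ∎

In the rest of the paper, $M\to\infty$.

## 4. Near a monomorphic state

We work near $\mathbf 0$; the state $\mathbf 1$ is symmetric. Let $n_\eta$ and $n_1$ count the labels $\eta$ and $1$, and put $\mathbf n=(n_\eta,n_1)$ and $n=n_\eta+n_1$. Note that $X\ne\mathbf 0$ if and only if $n+D\ge1$. Let $T_k$ be the first time at which $n\ge k$. Let
$$B_\zeta=\{z\in\Delta:\max(z_0,z_1)>1-\zeta\}.$$

**Lemma 7.** There is $C_0$ such that, for every small $\zeta>0$ and all large $N$, $\mathbb P(\tau\le M)\ge e^{-C_0\zeta M}$ whenever $Z(0)\in B_\zeta$.

*Proof.* Suppose $n(0)<\zeta M$. Let $D_0$ count the unsettled hosts with label $0$. For constants $K$ and $\varrho<1/2$, put
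$$\Psi=\varrho^{\,n}\prod_{i:\,\xi_i=0}(1-Kw_i).$$
Take $N$ so large that $K\varepsilon\le1/2$. Consider a state with $X\neq\mathbf 0$ and $n\le M/2$. There $n+D_0\ge1$, $M\bar X\le n+D_0$ and $M\nu_0\le C(n+D_0)$.

By (P3) and (P4), a host with label $0$ contributes at least $Kd-C(\nu_0+\bar X)$ to $L\Psi/\Psi$. Together these hosts contribute at least $KD_0-C_1(n+D_0)$, with $C_1$ independent of $K$ and $\varrho$.

The factor $\varrho$ belonging to any other host cannot decrease. It becomes $1$ at rate at least $1-\bar X$, and $1-\bar X\ge(1-\eta)/2$ by (P2). These hosts contribute at least $n(1-\eta)(\varrho^{-1}-1)/2$.

Choose $K=C_1+1$ and $\varrho$ small. Then $L\Psi\ge\Psi$ at all these states. Stop the submartingale $e^{-t}\Psi$ when $X=\mathbf 0$, when $n>M/2$, or at time $M$. Since $\Psi\le1$,
$$\varrho^{\zeta M}(1-K\varepsilon)^M\le\mathbb P(\tau\le M)+\varrho^{M/2}+e^{-M}.$$
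For small $\zeta$, the last two terms are negligible compared with the left side. ∎

Next we compare $\mathbf n$ with a two-type branching process with immigration, which has the following rules.

- An individual of type $j\in\{\eta,1\}$ gives birth to type $1$ at rate $j$, and to type $\eta$ at rate $a_0j$.
- Every individual dies at rate $1$, and type $1$ turns into type $\eta$ at rate $a_1$.
- Immigrants of type $\eta$ arrive at rate $2\eta\vartheta$.

With $\bar n=\eta n_\eta+n_1$, its rates are
$$\hat R_{01}=\bar n,\quad\hat R_{0\eta}=a_0\bar n+2\eta\vartheta,\quad\hat R_{\eta0}=n_\eta,\quad\hat R_{10}=n_1,\quad\hat R_{1\eta}=a_1n_1,\quad\hat R_{\eta1}=0.$$
Its mean matrix is (5). Let $v=(v_\eta,v_1)$ be a right eigenvector for $\lambda$ with $v_\eta,v_1\ge1$.

We have $|M\bar X-\bar n|\le D+\omega n$, $n\bar X\le n^2/M+D$ and $M\nu_0=sr_NM\bar X+\vartheta$. By (P3),
$$R_{01}=(M-n)\bar X,\qquad R_{0\eta}=(2\eta+O(\varepsilon))M\nu_0+O((n+D)\nu_0),$$
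and $R_{jl}=n_jq_{jl}(\bar X)+O(\varepsilon n+D)$ for $j\ne0$. It follows that
$$\sum_{j\ne l}|R_{jl}-\hat R_{jl}|\le C\bigl(D+n^2/M+\varepsilon(n+\vartheta)\bigr).\tag{12}$$
Since $\sum_i\nu_{\xi_i}\le C(n+D+\vartheta)$, (P4) gives
$$LW\le-\tfrac12D+C\varepsilon(n+\vartheta),\qquad\Gamma W\le C\varepsilon(n+D+\vartheta),\qquad W\le\varepsilon(n+D).\tag{13}$$
Unlike (11), these bounds contain no error of order $\varepsilon M$. This is why no relation between $M$ and $N$ is needed.

**Lemma 8.** There is $K$ such that $U_\pm=v\cdot\mathbf n\pm KW$ have the following property. For every $\zeta\in(0,1)$ there are $\delta\in(0,1)$ and $K'$ such that, at all states with $X\ne\mathbf 0$ and $n\le\delta M$,
$$LU_+\le(\lambda+\zeta)U_+-\zeta/3,\tag{14}$$
$$L(1/U_-)\le-(\lambda-\zeta)/U_-\qquad\text{if }U_-\ge K'.\tag{15}$$
The jumps of $U_-$ have size at most $K'/2$. At $X=\mathbf 0$ we have $LU_+\le C\vartheta$.

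*Proof.* By (12),
$$|L(v\cdot\mathbf n)-\lambda v\cdot\mathbf n|\le C_2(D+n^2/M+\varepsilon n+\vartheta).$$
Take $K=2C_2+2$ and $\delta\le\zeta/(2C_2)$. If $X\ne\mathbf 0$, then $\vartheta=o(1)(n+D)$, and (13) yields
$$\pm(LU_\pm-\lambda U_\pm)\le\tfrac\zeta2n-D+o(1)(n+D).$$
Also $U_\pm\ge n-o(1)(n+D)$. Therefore
$$\pm(LU_\pm-\lambda U_\pm)\le\zeta U_\pm-\tfrac\zeta3(n+D),$$
which gives (14).

The jumps of $U_-$ are bounded, and $\Gamma U_-\le C(n+D)$. For $U_-\ge K'$, with $K'$ large,
$$L\frac1{U_-}\le-\frac{LU_-}{U_-^2}+\frac{2\,\Gamma U_-}{U_-^3}\le-\frac{\lambda-\zeta}{U_-}-\frac{n+D}{U_-^2}\Bigl(\frac\zeta3-\frac{2C}{K'}\Bigr).$$
This gives (15). The last claim follows directly from (12) and (13). ∎

## 5. The persistence time: proof of Theorem 1(a)

Let $r>r_c$, and define
$$H(z,\alpha)=\sum_{j\ne l}F_{jl}(z)\bigl(e^{\alpha_l-\alpha_j}-1\bigr).$$
This function is convex in $\alpha$. Gradients below are taken in the plane of $\Delta$. Each $F_{jl}$ is a product of two nonnegative affine functions, so
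$$F_{jl}((1-t)z+tu)\ge(1-t)^2F_{jl}(z)+t^2F_{jl}(u),\qquad0\le t\le1.\tag{16}$$

**Lemma 9.** The function $\mathcal V$ is locally Lipschitz on $\Delta^\circ$, with $\mathcal V(u)=0$ and $H(y,\nabla\mathcal V(y))\le0$ almost everywhere. Moreover $0<V<\infty$.

*Proof.* In $\Delta^\circ$, any velocity $\dot z$ with $\sum_j\dot z_j=0$ and $\|\dot z\|_\infty\le1$ is produced by the control with $\kappa_{jl}F_{jl}(z)=1+(\dot z_l-\dot z_j)/6$. Its cost per unit time is at most $C(1+\sum|\log F_{jl}(z)|)$. This gives the local Lipschitz property. By (16), moving along the segment from $u$ towards $e_0$ costs at most $C\int_0^1(1+|\log t|)\,dt$. Hence $V<\infty$.

Let $\mathcal V$ be differentiable at $y$, and put $\alpha=\nabla\mathcal V(y)$. Run the constant control $\kappa_{jl}=e^{\alpha_l-\alpha_j}$ from $y$ for a short time. The increase of $\mathcal V$ is at most the cost, so
$$\sum F_{jl}\kappa_{jl}\log\kappa_{jl}\le\sum F_{jl}(\kappa_{jl}\log\kappa_{jl}-\kappa_{jl}+1).$$
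This says that $H(y,\alpha)\le0$.

Extend the eigenvector $v$ by $v_0=0$. All $F_{jl}(z)$ are $O(v\cdot z)$, and linearization at $e_0$ gives
$$H(z,-\zeta v)=-\zeta\lambda\,v\cdot z+O\bigl(\zeta(v\cdot z)^2+\zeta^2\,v\cdot z\bigr).$$
Since $\lambda>0$, this is nonpositive on $\{v\cdot z\le\zeta\}$ for some small $\zeta<v\cdot u$. The inequality $\kappa\log\kappa-\kappa+1\ge\kappa a-(e^a-1)$ shows that the cost per unit time is at least $\alpha\cdot\dot z-H(z,\alpha)$, for every $\alpha$. Take $\alpha=-\zeta v$. For $y$ near $e_0$, the last passage from $\{v\cdot z=\zeta\}$ to $y$ costs at least $\zeta(\zeta-v\cdot y)$. The mirror argument applies at $e_1$, so $V>0$. ∎

**Lemma 10.** For each $f\in C^2(\Delta)$ there is $K$ such that $\Phi=e^{Mf(Z)}\prod_i(1+2Kw_i)$ satisfies, uniformly in the state,
$$e^{Mf(Z)}\le\Phi\le e^{Mf(Z)+o(M)},\qquad L\Phi\le M\bigl(H(Z,\nabla f(Z))+o(1)\bigr)\Phi.$$

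*Proof.* The first claim holds because $w\le\varepsilon$. Write $\Pi$ for the product, and use primes for values after a jump. Then
$$\frac{L\Phi}\Phi=\frac{L\Pi}\Pi+\sum_{\text{label changes}}\text{rate}\cdot\frac{\Pi'}\Pi\bigl(e^{M(f(Z')-f(Z))}-1\bigr).$$
Only one host jumps at a time. So (P4) bounds the first term by $-KD+o(M)$, and $\Pi'/\Pi=1+o(1)$. By (11), the second term is at most $MH(Z,\nabla f(Z))+C_fD+o(M)$, where $C_f$ does not depend on $K$. Take $K=C_f$. ∎

**Lemma 11.** Let $0<\zeta<V/6$. There are open neighbourhoods $O$ of $u$ and $O'$ of $\{e_0,e_1\}$ in $\Delta$ such that, uniformly over initial states with $Z(0)\in O$, whp $Z$ avoids $O'$ up to time $e^{(V-6\zeta)M}$.

*Proof.* Choose a small $\delta$ such that $\mathcal V\le\zeta$ within distance $2\delta$ of $u$, and $\mathcal V\ge V-\zeta$ within distance $2\delta$ of $\{e_0,e_1\}$. Let $O$ and $O'$ be the open $\delta$-neighbourhoods, and put $\mathcal K=\Delta\setminus(O\cup O')$. We construct $f\in C^2(\Delta)$ with
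$$f\le2\zeta\text{ on }O,\qquad f\ge V-2\zeta\text{ on }O',\qquad\max_{z\in\mathcal K}H(z,\nabla f(z))<0.\tag{17}$$

By Lemma 6, choose $T$ with $\varphi_T(\mathcal K)\subset O$. Let $f_*(z)=c\int_0^T|\varphi_t(z)-u|^2dt$. Its derivative along the flow is $c(|\varphi_T(z)-u|^2-|z-u|^2)$, which is negative on $\mathcal K$. This derivative differs from $H(z,\nabla f_*)$ by $O(c^2)$. So for small $c$ we have $H(z,\nabla f_*)\le-c_*<0$ on $\mathcal K$.

For small $t>0$, the set $\Delta_t=(1-t)\Delta+tu$ is a compact subset of $\Delta^\circ$. By Lemma 9 and Jensen's inequality, a fine enough mollification $\tilde{\mathcal V}$ of $\mathcal V$ satisfies $|\tilde{\mathcal V}-\mathcal V|\le t$ and $H(y,\nabla\tilde{\mathcal V}(y))\le t$ on $\Delta_t$. Put $f_t(z)=\tilde{\mathcal V}(y)$, where $y=(1-t)z+tu$. With $\alpha=\nabla\tilde{\mathcal V}(y)$, (16) gives
$$H(z,\alpha)\le(1-t)^{-2}\Bigl(t+\sum F_{jl}(y)\Bigr)-\sum F_{jl}(z)\le Ct,$$
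where $C$ does not depend on $t$. Since $\nabla f_t=(1-t)\alpha$ and $H(z,0)=0$, convexity gives $H(z,\nabla f_t)\le Ct$ on all of $\Delta$.

Set $f=(1-a)f_t+af_*$. Then $H(z,\nabla f)\le Ct-ac_*$ on $\mathcal K$. Choosing first $a$ and then $t$ small gives (17).

Let $\Phi$ be as in Lemma 10. If $Z\in\mathcal K$, then $L\Phi\le0$. If $Z\in O$, then both $\Phi$ and $L\Phi$ are at most $e^{3\zeta M}$. If $Z\in O'$, then $\Phi\ge e^{(V-2\zeta)M}$. Dynkin's formula now gives, for every $t_1$,
$$\mathbb P(Z\text{ enters }O'\text{ by time }t_1)\le(1+t_1)\,e^{-(V-5\zeta)M}.\qquad∎$$

**Lower bound.** For diverse initial states, (P1) shows that whp $Z(0)$ lies in a fixed compact subset of $\Delta\setminus\{e_0,e_1\}$. By Lemmas 5 and 6, whp $Z$ then enters $O$ before visiting $e_0$ or $e_1$. By (P2), $Z(\tau)\in\{e_0,e_1\}$. So Lemma 11 gives $\tau\ge e^{(V-6\zeta)M}$ whp.

**Upper bound.** Fix a small $\zeta$. Choose a control on some $[0,T]$ that leads from $u$ into the open set $B_\zeta$ at cost at most $V+\zeta$. From every point of a small closed ball around $u$, the same control leads into $B_\zeta$ at cost at most $V+2\zeta$. If $Z(0)$ lies in this ball, Lemma 5 gives
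$$\mathbb P(Z(T)\in B_\zeta)\ge e^{-(V+3\zeta)M}\,\mathbb Q\Bigl(Z(T)\in B_\zeta,\ \frac{d\mathbb Q}{d\mathbb P}\le e^{(V+3\zeta)M}\Bigr)\ge\tfrac12e^{-(V+3\zeta)M}.$$
If $Z(0)\notin B_\zeta$, then by Lemmas 5 and 6 the process enters the ball whp within a fixed time. Combine these facts with Lemma 7. For some fixed $T'$ and every initial state,
$$\mathbb P(\tau\le T'+M)\ge\tfrac14e^{-(V+3\zeta+C_0\zeta)M}.$$
Since $\zeta$ is arbitrary, the Markov property yields
$$\mathbb E\tau\le e^{(V+o(1))M}\quad\text{uniformly in the initial state}.\tag{18}$$
Together with the lower bound and Markov's inequality, this proves (a). ∎

## 6. Proofs of Theorem 1(b), (c) and (d)

### Proof of (b)

By Lemmas 5 and 6, from any state $Z$ enters $B_\zeta$ whp within a fixed time. Lemma 7 and the Markov property then give $\mathbb E\tau\le e^{o(M)}$.

Let $r<r_c$, so that $\lambda<0$. Take $\zeta<\min(1,|\lambda|)$, take $\delta$ and $K'$ from Lemma 8, and let $\delta'<\delta$. By Lemmas 5 and 6, there is a fixed time at which, whp, $\tau$ has not yet occurred and $cM\le n\le\delta'M$. Restart the clock there. Then $U_+(0)\le C\delta'M$ and $U_-(0)\ge cM/2$.

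Put $a=|\lambda|-\zeta$ and $S=\tau\wedge T_{\delta M}$. By (14), the process $e^{at}U_+(t)+\frac\zeta3\int_0^te^{at'}dt'$, stopped at $S$, is a supermartingale. Hence
$$\mathbb P(T_{\delta M}\le\tau)\le C\delta'/\delta,\qquad\mathbb Ee^{aS}\le C_\zeta M.$$
The second bound gives $S\le(1+\zeta)(\log M)/(|\lambda|-\zeta)$ whp.

By (15), $e^{(\lambda-\zeta)t}/U_-$ is a positive supermartingale until $U_-<K'$ or $n\ge\delta M$. Since $U_-=0$ at $\mathbf 0$,
$$\mathbb P(\tau\le t,\ \tau<T_{\delta M})\le\frac{2K'}{cM}\,e^{(|\lambda|+\zeta)t}.$$
This tends to zero for $t=(1-\zeta)(\log M)/(|\lambda|+\zeta)$. Let $\delta'\to0$, and then $\zeta\to0$. ∎

### Proof of (c)

**Survival probability.** Let $\pi_\eta$ and $\pi_1$ be the survival probabilities of the branching process without immigration, started from one individual of type $\eta$ or $1$. They are positive because $\lambda>0$. With $y=\eta(a_0\pi_\eta+\pi_1)$, the first-step equations are
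$$y(1-\pi_\eta)=\pi_\eta,\qquad(y/\eta)(1-\pi_1)+a_1(\pi_\eta-\pi_1)=\pi_1.$$
Eliminating $\pi_\eta$ and $\pi_1$ gives (6). So $\pi_\eta=\pi$.

**Phase 1: from $0$ to $k$ hosts.** Fix $k$. Let $\hat{\mathbf n}$ be the branching process with immigration, started empty. Write $\hat n$ for its size and $\hat T_k$ for the time at which $\hat n$ reaches $k$. Its jump rate is comparable to $\hat n+\vartheta$, and each jump increases $\hat n$ with probability at least $c$. So the expected number of jumps before $\hat T_k$ is bounded, and
$$\mathbb E\int_0^{\hat T_k}(\hat n+\vartheta)\,dt\le C_k.$$

Couple $\mathbf n$ and $\hat{\mathbf n}$ so that, while they agree, they make each jump together at rate $\min(R_{jl},\hat R_{jl})$. Let $S$ be the minimum of $\hat T_k$ and the first time of disagreement. By (13) and Dynkin's formula,
$$\mathbb EW(S)+\tfrac12\mathbb E\int_0^SD\,dt\le CC_k\varepsilon.$$
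By (12), the probability of a disagreement by time $\hat T_k$ is then at most $CC_k(\varepsilon+k/M)$. So whp $T_k=\hat T_k$ and $KW(T_k)\le1$.

Immigrants arrive at rate $2\eta\vartheta\to0$. The family of an immigrant dies out or reaches size $k$ after an almost surely finite time, whose law does not depend on $N$. Let $\pi^{(k)}$ be the probability that it reaches size $k$. Then $\pi^{(k)}\downarrow\pi$ as $k\to\infty$, and
$$2\eta\pi^{(k)}\vartheta\,T_k\Rightarrow\mathrm{Exp}(1).\tag{19}$$

**Phase 2: from $k$ to $\delta M$ hosts.** Take $\zeta<\min(1,\lambda)$, and take $\delta<u_\eta-\delta_0$ and $K'$ as in Lemma 8. Let $k>K'+1$, and restart the clock at $T_k$. Whp $k-1\le U_-(0)\le U_+(0)\le Ck$.

Let $S'$ be the first time at which $U_-<K'$. Up to $S'\wedge T_{\delta M}$, the process $e^{(\lambda-\zeta)t}/U_-$ is a positive supermartingale. Therefore
$$\mathbb P(S'\le T_{\delta M})\le\frac{K'}{k-1},\qquad\mathbb P(S'\wedge T_{\delta M}>t)\le CMe^{-(\lambda-\zeta)t}.$$
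By Lemma 8, $e^{-(\lambda+\zeta)t}(U_++1)$ is a supermartingale up to $T_{\delta M}$. Therefore
$$\mathbb P(T_{\delta M}\le t)\le\frac{Ck}{\delta M}\,e^{(\lambda+\zeta)t}.$$
Outside an event of probability $K'/(k-1)+o(1)$, the duration of this phase thus lies between $\frac{1-\zeta}{\lambda+\zeta}\log M$ and $\frac{1+\zeta}{\lambda-\zeta}\log M$.

**Phase 3: from $\delta M$ hosts to equilibrium.** Since $\mu_\eta\le n/M$, we have $\tau_u\ge T_{\delta M}$. At time $T_{\delta M}$, $Z$ lies in a fixed compact subset of $\Delta\setminus\{e_0,e_1\}$. Restart the clock there. By Lemmas 5 and 6 there is a fixed $T$ such that, whp, $\|Z-u\|_\infty<\delta_0/2$ throughout $[T,T+1]$, and $D/M<\delta_0/2$ at some time in that interval. By (11), this phase lasts at most $T+1$ whp.

Return to the original clock. For every $\epsilon>0$ we have shown
$$\lim_{k\to\infty}\limsup_{N\to\infty}\mathbb P\Bigl(\Bigl|\frac{\tau_u-T_k}{\log M}-\frac1\lambda\Bigr|>\epsilon\Bigr)=0.$$
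Together with (19), this proves (c) with $\tau'=T_{k_N}$, where $k_N\to\infty$ slowly enough. ∎

### Proof of (d)

For $\theta>0$ the chain $X$ is irreducible. Start it in its stationary law, and draw the labels as in (P1).

**First case.** Choose $\zeta<V/7$ with $1/\vartheta\le e^{(V-7\zeta)M}$. Put $t_N=e^{(V-6\zeta)M}$, and take $O,O'$ from Lemma 11.

Let $\zeta'>0$ be small. By Lemma 7 and the Markov property, the expected time until $X$ is monomorphic or $Z\notin B_{\zeta'}$ is at most $Me^{C_0\zeta'M}=o(t_N)$. If $Z\notin B_{\zeta'}$, then $Z$ enters $O$ whp within a fixed time, by Lemmas 5 and 6. If $X$ is monomorphic, then (c) with small $\delta_0$ shows that $Z$ enters $O$ whp within time $o(t_N)$. Here we use that $\|\mu-u\|_\infty<\delta_0$ implies $D/M<3\delta_0$.

By Lemma 11, whp $Z(t_N)\notin O'$. Now Lemmas 5 and 6 and (11) give
$$\lim_{T\to\infty}\limsup_{N\to\infty}\mathbb E\int_{t_N+T}^{t_N+T+1}|\mu(t)-u|\,dt=0.$$
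By stationarity, this expectation equals $\mathbb E|\mu(0)-u|$.

**Second case.** Choose $\zeta>0$ such that $t_N=e^{(V+\zeta)M}$ satisfies $\vartheta t_N\to0$. By (18), $\mathbb E\tau=o(t_N)$. Restart the clock at $\tau$, say in the state $\mathbf 0$. Before $T_1$ we have $n=0$, so (13) and (12) give
$$\mathbb E\int_0^{T_1\wedge t_N}D\,dt\le C\varepsilon\vartheta t_N,\qquad\mathbb P(T_1\le t_N)\le C\,\mathbb E\int_0^{T_1\wedge t_N}(D+\vartheta)\,dt\le C\vartheta t_N.$$
Both bounds tend to zero. Since $X=\mathbf 0$ whenever $n=D=0$, the expected fraction of the original interval $[0,t_N]$ spent in $\{\mathbf 0,\mathbf 1\}$ tends to one. By stationarity, this fraction is $\mathbb P(X\in\{\mathbf 0,\mathbf 1\})$. ∎

## References

[AS] S. R. Athreya and J. M. Swart, Survival of contact processes on the hierarchical group, *Probab. Theory Related Fields* 147 (2010).

[BW] E. Baake and A. Wakolbinger, Microbial populations under selection, arXiv:2004.01011.

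[C] N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stochastic Process. Appl.* 116 (2006).

[EP] R. Eichhorn and C. Pokalyuk, On a neutral host-virus model with recombination, arXiv:2509.19253.

[FK] J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes*, AMS, 2006.

[FS] A. Fathi and A. Siconolfi, Existence of $C^1$ critical subsolutions of the Hamilton–Jacobi equation, *Invent. Math.* 155 (2004).

[FW] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[KS] T. G. Kurtz and J. Swanson, Finite Markov chains coupled to general Markov processes and an application to metastability I, II, arXiv:1906.03212 and arXiv:2101.07290.

[PW] C. Pokalyuk and A. Wakolbinger, Maintenance of diversity in a hierarchical host–parasite model with balancing selection and reinfection, *Stochastic Process. Appl.* 130 (2020); arXiv:1802.02429. Also titled *Maintenance of diversity in a parasite population capable of persistence and reinfection*.

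[RP] L. C. G. Rogers and J. W. Pitman, Markov functions, *Ann. Probab.* 9 (1981), 573–582.
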